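\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{corollary}{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbf R}}
\newcommand{\Hy}{{\mathbf H}^3}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\EE}{{\mathbf E}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\Hm}{{\mathcal H}^{\varphi}}
\newcommand{\sB}{{\mathsf B}}
\newcommand{\sU}{{\mathsf U}}
\newcommand{\vf}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[Limit sets with no exact gauge]{Degenerate Kleinian groups with no exact Hausdorff gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}

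\begin{abstract}
We construct Kleinian closed surface groups without parabolic elements whose limit sets have zero or non-$\sigma$-finite Hausdorff measure for every gauge function. An integral test decides between the two cases. Such groups are dense in every Bers boundary in genus at least three.
\end{abstract}

\maketitle

\section{Introduction and main results}

This article concerns the exact size of the limit set $\Lambda$ of a finitely generated Kleinian group $\Gamma$. A \emph{gauge} is a nondecreasing right-continuous function $\vf:[0,\infty)\to[0,\infty)$ which vanishes only at $0$, and $\Hm$ denotes the corresponding Hausdorff measure on the sphere. The gauge is \emph{exact} if $0<\Hm(\Lambda)<\infty$. Sullivan \cite{S79} proved that for a nonelementary convex cocompact group with critical exponent $\delta$ the gauge $r^\delta$ is exact, and that the resulting measure is a multiple of the Patterson--Sullivan measure.

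The study of degenerate groups from this point of view was begun in \cite{S81}. For them $\dim\Lambda=2$, see \cite{BJ1}. Bishop and Jones \cite{BJ2} proved that if $\Gamma$ is tame and geometrically infinite, $\Lambda$ is not the whole sphere, and the injectivity radius of $\Hy/\Gamma$ is bounded below, then the gauge
\[
r^2\Big(\log\frac1r\,\log\log\log\frac1r\Big)^{1/2}
\]
is exact. In the opposite direction, cusps are a known obstruction. For geometrically finite groups with cusps, Sullivan \cite[p.~71]{S82} asked whether the Patterson--Sullivan measure is a Hausdorff or packing measure for some gauge. Simmons \cite{Si} confirmed a negative answer sketched by Sullivan. In particular he showed that no sufficiently regular gauge is exact if some cusp has rank greater than $\delta$.

For groups without parabolic elements these results leave one case open, that of degenerate groups with arbitrarily short closed geodesics. Does an exact gauge, possibly depending on the group, always exist? We show that it does not.

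\begin{theorem}\label{th:main}
Let $S$ be a closed Riemann surface of genus at least three. The boundary of the Bers slice of $S$ contains a dense set of totally degenerate groups without parabolic elements such that, for every gauge $\vf$, the limit set has either zero or non-$\sigma$-finite measure $\Hm$.
\end{theorem}

No regularity is imposed on $\vf$. This matters here, since an irregular gauge can single out any sparse sequence of scales at which the limit set behaves well. The group therefore has to behave badly at all scales.

We deduce Theorem \ref{th:main} from a criterion. Associate with $\vf$ the nondecreasing function
\begin{equation}\label{eq:v}
v(t)=\inf_{s\ge t}e^{2s}\vf(e^{-s}),\qquad t\ge0 .
\end{equation}
The relation $A\lesssim B$ means $A\le CB$ with $C$ independent of the running variables, and $A\simeq B$ means $A\lesssim B\lesssim A$. Constants $c,C>0$ may depend on the group and may change from line to line.

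\begin{theorem}\label{th:test}
The groups in Theorem \ref{th:main} can be chosen with the following property. For each of them there are numbers $0<a<1$, $b>a$ and a nondecreasing function $W:[0,\infty)\to[1,\infty)$,
\begin{equation}\label{eq:W}
(y/x)^a\lesssim W(y)/W(x)\lesssim (y/x)^b,\qquad 1\le x\le y,
\end{equation}
such that, for every gauge $\vf$, we have $\Hm(\Lambda)=0$ if
\begin{equation}\label{eq:test}
\int_1^\infty\frac{W(t^{3/7})}{W(v(t))}\,\frac{dt}{t}
\end{equation}
diverges. If \eqref{eq:test} converges, then a Patterson--Sullivan measure $\mu$ of the group vanishes on every set of $\sigma$-finite measure $\Hm$.
\end{theorem}

\begin{corollary}
For these groups $\mu$ is not equivalent to the restriction of a Hausdorff measure to a set of $\sigma$-finite measure. For the gauge
$r^2(\log\frac1r)^{3/7}(\log\log\frac1r)^\gamma$
the limit set is null if $\gamma\le1/b$ and non-$\sigma$-finite if $\gamma>1/a$.
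\end{corollary}

As in \cite{S81,BJ2}, we study $\mu$ through the invariant positive harmonic function $h$ that it generates. The degenerate end of our manifold contains a sequence of traps. Brownian motion conditioned by $h$ misses each trap with a probability that stays away from $0$ and $1$. A run of missed traps multiplies $h$ by a large factor in negligible time, so power tails take the place of the Gaussian tails behind the law of the iterated logarithm. To pass from $\mu$-almost every point to the whole limit set, we compare $h$ with the harmonic extension of an arbitrary Frostman measure. Their ratio is a martingale, and we sample it at doubly exponentially small distances from the sphere. Martingales on such scales were applied to harmonic functions of logarithmic growth by Lyubarskii and Malinnikova \cite{LM}.

The manifold is made of Agol's octahedral pieces \cite{A}. Degenerate ends with short geodesics were first obtained through Dehn filling by Bonahon and Otal \cite{BO}; we control the filling by the theorems of Brock and Bromberg \cite{BB} and of Futer, Purcell and Schleimer \cite{FPS}. The traps are modelled on combs, a familiar device for slowing down a random walk \cite{WH}.

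Section 2 contains the background on harmonic functions, Brownian motion and Dehn filling. The groups are constructed in Section 3, and Brownian motion on their quotients is estimated in Section 4. In Section 5 we prove Theorem \ref{th:test}, and with it Theorem \ref{th:main}.

\section{Preliminaries}

\subsection{Positive harmonic functions}
We use the ball model of $\Hy$, with origin $o$, distance $d$ and Laplacian $\Delta$. A M\"obius map changes $\Hm$ by a bounded factor, so we may assume that $o$ lies in the convex hull of $\Lambda$. Let $\xi_t$ be the point at distance $t$ from $o$ on the radius ending at $\xi$. For a finite positive measure $\nu\neq0$ on the sphere put
\[
h_\nu(x)=\int P(x,\xi)^2\,d\nu(\xi),\qquad P(x,\xi)=\frac{1-|x|^2}{|x-\xi|^2}.
\]
The gradient of $\log P(\cdot,\xi)$ is the unit vector pointing to $\xi$, and its Laplacian is $-2$. Hence $h_\nu$ is harmonic and $|\nabla\log h_\nu|\le2$. For discs on the sphere we have
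\begin{equation}\label{eq:disc}
\nu(B(\xi,e^{-t}))\lesssim e^{-2t}h_\nu(\xi_t).
\end{equation}

Let $x'$ be the point of the convex hull of $\Lambda$ nearest to $x$, and let $r=d(x,x')$. For $\xi\in\Lambda$ the angle $\omega$ at $x'$ between $x$ and $\xi$ is at least $\pi/2$, and $P(x',\xi)/P(x,\xi)=\cosh r-\sinh r\cos\omega$. So, if $\nu$ is carried by $\Lambda$,
\begin{equation}\label{eq:proj}
e^{-2r}h_\nu(x')\le h_\nu(x)\le4e^{-2r}h_\nu(x'),\qquad d(o,x')\le d(o,x).
\end{equation}

\begin{lemma}\label{l:frost}
If $\Hm(\Lambda)>0$, there is a probability measure $\nu$ on $\Lambda$ such that $h_\nu(x)\lesssim v(d(o,x))$ for all $x\in\Hy$.
\end{lemma}

\begin{proof}
Frostman's lemma \cite[Ch.~II]{Car} gives $\nu$ with $\nu(B(\xi,r))\lesssim\vf(r)$. For $s\ge t$ a disc of radius $e^{-t}$ is covered by $Ce^{2(s-t)}$ discs of radius $e^{-s}$. Therefore $\nu(B(\xi,e^{-t}))\lesssim e^{-2t}v(t)$. Since $P(\xi_t,\zeta)\lesssim e^{-t}\max(e^{-t},|\xi-\zeta|)^{-2}$, we get
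$h_\nu(\xi_t)\lesssim\sum_{0\le k\le t}e^{2(k-t)}v(k)\lesssim v(t)$.
\end{proof}

Write $\cE(u)=\int|\nabla u|^2$. If $\eta$ is Lipschitz with compact support in an open set $U$, then
\begin{equation}\label{eq:cacc}
\int\eta^2|\nabla u|^2\le4\int u^2|\nabla\eta|^2,\qquad
\int\eta^2|\nabla\log f|^2\le4\,\cE(\eta)
\end{equation}
for $u$ harmonic in $U$ and for $f$ bounded, positive and superharmonic in $U$. These are Caccioppoli's inequality and its logarithmic form, see \cite{Mo}.

\subsection{Conditioned Brownian motion}
Let $\PP^0_x$ be the law of the Brownian motion $X$ with generator $\Delta$. Let $\mu$ be a probability measure on the sphere and $h=h_\mu$. We denote by $\PP_x$ the law of Doob's $h$-process, whose generator is $L=\Delta+2\nabla\log h\cdot\nabla$. For a stopping time $\tau$,
\begin{equation}\label{eq:doob}
d\PP_x=\frac{h(X_\tau)}{h(x)}\,d\PP^0_x\quad\text{on }\F_\tau\cap\{\tau<\infty\}.
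\end{equation}
Consequently $\PP_o=\int\PP^\xi d\mu(\xi)$, where $\PP^\xi$ is the process started at $o$ and conditioned by $P(\cdot,\xi)^2$.

\begin{lemma}\label{l:bm}
For $r\ge2$ and every stopping time $\tau$,
\begin{gather}
\PP_x\big(d(x,X_t)\ge r\text{ for some }t\le\tau\big)\lesssim r^{-1}\EE_x\tau,\label{eq:speed}\\
\PP_o\big(d(o,X_t)\le r+1\text{ for some }t\ge r\big)\lesssim e^{-r/4},\label{eq:escape}\\
\PP^\xi\big(d(X_t,\xi_r)\le1\text{ for some }t\big)\gtrsim1.\label{eq:ray}
\end{gather}
\end{lemma}

\begin{proof}
The function $u=\log\cosh d(x,\cdot)$ satisfies $Lu\le7$, and $u\ge r/2$ at distance $r$ from $x$. Dynkin's formula gives \eqref{eq:speed}.

Under $\PP^\xi$ we have $d(o,X_t)\ge\log P(X_t,\xi)=2t+\sqrt2\,b_t$, where $b_t$ is a standard linear Brownian motion. On the event in \eqref{eq:escape} the martingale $\exp(-b_t/\sqrt2-t/4)$ reaches the value $e^{r/4-1/2}$. This proves \eqref{eq:escape}.

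Finally, the $\PP_o^0$-probability of the event in \eqref{eq:ray} is $(\coth r-1)/(\coth1-1)\simeq e^{-2r}$, while $P(\cdot,\xi)^2\ge e^{2r-2}$ on the unit ball about $\xi_r$. Apply \eqref{eq:doob}.
\end{proof}

\subsection{Dehn filling}
Fix $\ve>0$ smaller than the Margulis constant. The \emph{normalized length} of a slope on a cusp torus is its Euclidean length divided by the square root of the area of the torus. We need the following special case of \cite[Theorem 1.3]{FPS}.

\begin{thmA}
There is $\delta_0=\delta_0(\ve)>0$ with the following property. Let $Z$ be a geometrically finite hyperbolic structure without rank one cusps on the complement of a finite link in $S\times\R$. Suppose that the normalized lengths $L_i$ of the meridians satisfy $\sum L_i^{-2}\le\delta_0$. Then $S\times\R$ has a quasifuchsian structure $Y$ with the same conformal boundary, in which the link is geodesic, and there is a $2$-bilipschitz inclusion of the $\ve$-thick part of $Z$ into $Y$.
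\end{thmA}

The next statement is the drilling theorem \cite[Theorems 1.3 and 6.2]{BB}; see also \cite[Theorem 1.1]{FPS}.

\begin{thmB}
For $J>1$ there is $\delta_1=\delta_1(\ve,J)>0$ with the following property. Let $Y$ be quasifuchsian, and take a geodesic link in $Y$ of total length less than $\delta_1$. Let $Z$ be the geometrically finite structure on its complement with the same conformal boundary. Then the inclusion is realized by a $J$-bilipschitz diffeomorphism from the complement of the $\ve$-thin cusps in $Z$ onto the complement of the $\ve$-thin tubes about the link in $Y$.
\end{thmB}

In both theorems the constants are independent of the number of components of the link. Bilipschitz bounds always refer to the Riemannian metrics.

\section{Block decomposition}

\subsection{Construction of blocks}
Let $c$ be a curve of a pants decomposition of $S$, and let $S_c$ be the union of $c$ with the adjacent pants. An elementary move replaces $c$ by a curve $c'\subset S_c$ that crosses it minimally. By \cite[Section 2]{A}, the product $S_c\times[0,1]$, with $c$ removed from the bottom and $c'$ from the top, has a hyperbolic metric of finite volume. Its boundary consists of totally geodesic three-punctured spheres, and it has rank one cusps along $c$, $c'$ and $\partial S_c$. The regions belonging to a sequence of moves can be glued isometrically along common pants.

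Choose subsurfaces $S_1\subset S_2\subset S_3=S$, where $S_i$ has genus $i$ and one boundary curve $c_i$ for $i=1,2$. Fix a pants decomposition $\cP$ containing $c_1$ and $c_2$. For each curve $c\in\cP$ interior to $S_i$, in turn, make two moves $c\to c'\to c$. The corresponding regions form a connected manifold $\sB_i$. Its bottom and its top are disjoint copies of the union of the pants of $S_i$.

In every cusp we take the horospherical annulus whose core, the \emph{longitude}, has a fixed small length, the same for all cusps. These flat annuli match under the gluings. A copy of $\sB_i$ truncated along them is a compact manifold, which we call a \emph{block of type} $i$.

\subsection{The cusped manifold}
Let $\Gamma_0$ be a maximal cusp on the boundary of the Bers slice of $S$. The upper boundary of its convex core consists of the totally geodesic pants of some decomposition $\cP_0$. Cut $\Hy/\Gamma_0$ along them and keep the part which contains the end facing $S$. Attach the regions of a sequence of moves from $\cP_0$ to $\cP$, and then eight copies of $\sB_3$. We call the result the \emph{base}.

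Throughout the paper
\[
\lambda_n=8^n,\qquad \theta_n=16^n\lambda_n=128^n .
\]
For $n\ge1$ consider the word
\begin{equation}\label{eq:word}
\sU_n=\sB_3^{\lambda_n}\ \sB_2^{n\lambda_n}\
\Big[\sB_2\big(\sB_1^{4^n}\sB_2\big)^{4^n}\Big]\
\sB_2^{n\lambda_n}\ \sB_3^{\lambda_n}.
\end{equation}
The four powers outside the brackets are its \emph{runs}. Stack the letters of $\sU_1\sU_2\cdots$ on the base. Each pair of pants on the top of a letter is glued to its copy on the bottom of the next letter that contains it. We obtain a complete hyperbolic manifold $Z$. It is homeomorphic to the complement in $S\times\R$ of a locally finite family of curves lying in level surfaces, and the longitudes give the surface framing. Let $N$ be the truncated manifold, that is, the union of the truncated base and the blocks.

Two blocks are \emph{adjacent} if they share a pair of pants. Both $S_2\setminus S_1$ and $S\setminus S_2$ contain pants, so adjacency has the following pattern.
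\begin{itemize}
\item The blocks of type 3 form a chain, the \emph{backbone}.
\item The blocks of type 2 in $\sU_n$ form a chain of length $\simeq n\lambda_n$, the $n$th \emph{loop}. Its ends are attached to two adjacent blocks of the backbone.
\item Each factor $\sB_1^{4^n}$ is a chain, a \emph{tooth}. Its ends are attached to two adjacent blocks of the loop.
\end{itemize}
The union $F_n$ of the blocks inside the brackets in \eqref{eq:word} is the $n$th \emph{trap}. It consists of $\simeq16^n$ blocks, and any two of them are joined within $F_n$ by a chain of length $\lesssim4^n$. Put $F=\bigcup F_n$.

Every cusp $C$ of $Z$ has rank two. Its torus is a cyclic chain of $\ell(C)$ flat annuli, of circumference and width $\simeq1$. There is one cusp, belonging to $c_2$, which runs along the whole $n$th loop and the two backbone blocks at its ends. There is one cusp, belonging to $c_1$, which runs along each tooth and the two loop blocks at its ends. Each of the other cusps outside the base meets one block or two adjacent blocks, and has $\ell(C)\lesssim1$. We say that $C$ has \emph{generation} $0$ if it meets the base. Otherwise it has generation $n$, where $\sU_n$ is the first word that it meets. Then
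\begin{equation}\label{eq:count}
\sum_{C\text{ of generation }n}\ell(C)\lesssim16^n .
\end{equation}
The cusp tori have systole $\simeq1$. We can therefore fix $\ve$ so that the $\ve$-thin cusps are disjoint from $N$ and begin at bounded distance from it.

\subsection{Construction of the group}
Let $l_C$ be the longitude of $C$, and let $m_C$ be a shortest slope crossing it once; the length of $m_C$ is $\lesssim\ell(C)$. Given a large integer $K$, put
\[
s_C=m_C+k_Cl_C,\qquad k_C=32^nK\quad\text{for $C$ of generation }n .
\]
The length of $s_C$ is $\simeq k_C$. Depth in a cusp is measured from $\partial N$.

\begin{proposition}\label{p:model}
Let $1<J\le2$ and let $K$ be large enough. There is a group $\Gamma$ in the closure of the Bers slice of $S$ with the following property. The manifold $Z$, with each cusp cut off at a depth $\log k_C+O(1)$, has a bilipschitz embedding into $Y=\Hy/\Gamma$. The embedding is $J$-bilipschitz on $N$, and the complement of its image consists of unit tubular neighborhoods of closed geodesics, one for each cusp. The term $O(1)$ is bounded independently of $C$ and $K$.
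\end{proposition}

\begin{proof}
Let $Z_m$ consist of the base, the letters of $\sU_1\cdots\sU_m$, and a mirror copy of the base on top. It is geometrically finite and has no rank one cusps. Fill its cusps along the slopes $s_C$, taking $k_C=32^mK$ for the boundedly many cusps that meet the mirror copy. Since $s_C$ crosses the longitude once, each filling amounts to regluing along a level surface by a power of a Dehn twist. So the filled manifold is $S\times\R$.

By \eqref{eq:count}, the sum in Theorem A is $\lesssim\sum\ell(C)k_C^{-2}\lesssim K^{-2}$. We obtain a quasifuchsian manifold $Y_m$ in the Bers slice of $S$. In $Y_m$ the curve $l_C$ is homotopic to the core geodesic $\gamma_C$, and $m_C$ is homotopic to $\gamma_C^{-k_C}$. The Lipschitz bound in Theorem A gives $k_C\operatorname{length}(\gamma_C)\lesssim\ell(C)$. Thus the total length of the cores is $\lesssim K^{-1}$, and Theorem B applies. The drilled manifold in that theorem is $Z_m$, since a geometrically finite structure is determined by its conformal boundary.

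The $\ve$-thin tube about $\gamma_C$ has the metric
\[
dr^2+\sinh^2r\,d\vartheta^2+\cosh^2r\,dz^2,\qquad 0\le r\le R .
\]
Its meridian has length $2\pi\sinh R\simeq k_C$, whence $R=\log k_C+O(1)$. For $1\le r\le R$ this metric is uniformly comparable with $dr^2+e^{-2(R-r)}g$, where $g$ is the flat metric on the boundary. Hence the map of Theorem B extends along the normal lines to a uniformly bilipschitz map onto the complement of the unit neighborhoods of the cores.

Now let $m\to\infty$, using as base points the images of a fixed point of $N$. Along a subsequence the manifolds $Y_m$ converge geometrically to a complete hyperbolic manifold $Y$, and our maps and their inverses converge locally uniformly. For fixed $C$ the radius of the tube and the area of its boundary stay between positive constants, and so does the length of its core. These tubes therefore converge to a tube with meridian $s_C$. A ball of given radius about the base point meets only boundedly many blocks and tubes, because crossing the first run of each $\sU_n$ takes a definite length. So the limiting pieces fill $Y$.

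Thus $Y$ is the Dehn filling of $Z$ along all the slopes $s_C$. It is again homeomorphic to $S\times\R$, and its fundamental group is carried by a level surface in the base. Hence $Y$ is also the algebraic limit of the $Y_m$.
\end{proof}

We identify $N$ and the truncated cusps with their images, and we call the components of $Y\setminus N$ \emph{tubes}. The tube corresponding to a cusp $C$ of generation $n$ has volume $\lesssim\ell(C)$. Each of its lifts lies within distance $\lesssim n+1$ of a geodesic, with a constant depending on $K$. We take $K$ so large that the cusp coordinates are available down to the depth
\begin{equation}\label{eq:depth}
2+\max(\log\ell(C),\,n\log2).
\end{equation}

For $n\ge1$ let $D_n$ be the interior of the union of the truncated base, the blocks of $\sU_1\cdots\sU_{n-1}$, and the tubes of generation less than $n$. Put
\[
\Sigma_n=\partial D_n,\qquad A_n=D_{n+1}\setminus\overline{D_n}.
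\]
The set $\Sigma_n$ separates the two ends of $Y$ and lies in the first block of $\sU_n$. The set $A_n$ is relatively compact and contains $F_n$. Let $A_n'$ be obtained from $A_n$ by deleting $F_n$ and all tubes whose boundary lies in $F_n$, among them the tubes along the teeth. Then
\begin{equation}\label{eq:vol}
\vol A_n\lesssim16^n,\qquad \vol A_n'\lesssim n\lambda_n .
\end{equation}

The injectivity radius of $Y$ is bounded below in the lower end and on all the sets $\Sigma_n$. Hence $\Gamma$ has no parabolic elements. Closed geodesics exit the upper end, so $\Gamma$ is not quasifuchsian. It is therefore a totally degenerate boundary group \cite{Be}. Its convex core has compact boundary, and the complement of the core is a neighborhood of the lower end.

As $J\to1$, the embeddings of the truncated base tend to an isometry, so $\Gamma\to\Gamma_0$ algebraically. Maximal cusps are dense in the Bers boundary by McMullen's theorem \cite{Mc}. Hence \emph{the groups just constructed are dense in the Bers boundary}. From now on we fix one of them.

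\section{From blocks to Brownian motion}

\subsection{Energy estimates}
Fix $r_0>0$ so small that each block contains a ball of radius $r_0$, and that each ball of radius $4r_0$ centered in a block is embedded. We also require such a ball to lie in the union of this block, the adjacent blocks, and the collars of depth one over their annuli. Let $u_x$ be the mean of $u$ over $B(x,r_0)$, and fix a point $x_1\in\Sigma_1$.

The next lemma shows that the tube along the $n$th loop lowers the resistance of the loop from $n\lambda_n$ to $\lambda_n$.

\begin{lemma}\label{l:res}
Let $x$ and $y$ lie in blocks.

{\rm (a)} If the blocks belong to a chain of $k$ adjacent blocks, then $|u_x-u_y|^2\lesssim k\int_U|\nabla u|^2$, where $U$ is the $2r_0$-neighborhood of the chain.

{\rm (b)} If the blocks belong to the $n$th loop, then $|u_x-u_y|^2\lesssim\lambda_n\int_U|\nabla u|^2$, where $U$ is the union of their $2r_0$-neighborhoods and the tube along the loop.

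In particular,
\begin{equation}\label{eq:res}
|u_x-u_{x_1}|^2\lesssim\lambda_n\,\cE(u)\quad\text{for $x$ in a block of }\sU_n .
\end{equation}
\end{lemma}

\begin{proof}
Part (a) follows from the Poincar\'e inequality on a chain of $O(k)$ overlapping balls and the Cauchy--Schwarz inequality.

For (b), put $I=\int_U|\nabla u|^2$. By \eqref{eq:depth} we can use cusp coordinates $(z,t)\in T\times[1,2^n]$, where $T$ is the cusp torus. In them the energy is comparable with $\iint(|\nabla_zu|^2+|\partial_tu|^2)\,dz\,dt/t$. Let $f(t)$ and $g(t)$ be the means of $u(\cdot,t)$ over the annuli of the two blocks. These annuli lie in a flat cylinder of circumference $\simeq1$ and length $\lesssim n\lambda_n$. Hence
\[
|f(t)-g(t)|^2\lesssim n\lambda_n\int_T|\nabla_zu(z,t)|^2dz .
\]
Since $\int_1^{2^n}dt/t\simeq n$, there is $t_*\in[1,2^n]$ with $|f(t_*)-g(t_*)|^2\lesssim\lambda_nI$. Next,
\[
|f(t_*)-f(1)|^2\le\int_1^{2^n}t\,dt\int_1^{2^n}|f'(t)|^2\frac{dt}t\lesssim4^nI .
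\]
The Poincar\'e and trace inequalities near a single block give $|f(1)-u_x|^2\lesssim I$. The same two bounds hold for $g$ and $u_y$, and (b) follows.

To obtain \eqref{eq:res}, go from $x_1$ along $O(\lambda_n)$ blocks of the backbone, then use (b), and then go along at most $4^n$ blocks of a tooth.
\end{proof}

We now define cutoff functions which give matching bounds in the other direction. On each type of block fix a Lipschitz function with values in $[0,1]$, equal to $0$ on the bottom and to $1$ on the top. With its help a function can be made to \emph{rise} from $0$ to $1$, in equal steps, along the middle half of a run. Define functions on $N$ as follows.
\begin{itemize}
\item $\alpha_n$ rises along the first run of $\sU_n$. It equals $0$ before and $1$ after.
\item $\beta_n$ does the same along the last run of $\sU_n$. For $n=0$ we use the last eight blocks of the base.
\item $\chi_n$ rises along the second run of $\sU_n$ and falls back along the third. It equals $1$ in between and $0$ elsewhere.
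\end{itemize}
They are continuous, since each takes the same value at the two ends of every tooth and of every loop.

\begin{lemma}\label{l:cut}
These functions have Lipschitz extensions to $Y$, with values in $[0,1]$, such that
\[
\cE(\alpha_n)+\cE(\beta_n)+\cE(\chi_n)\lesssim\lambda_n^{-1}.
\]
An extension is constant on each tube on whose boundary it is constant. It is also constant along the vertical lines in the collar of depth one of every tube.
\end{lemma}

\begin{proof}
Let $u$ be $\kappa$-Lipschitz on a cusp torus made of $\ell$ annuli. Keep it constant along vertical lines down to the depth $1+\log\ell$. Over the next unit of depth interpolate linearly to one of its values, and use that value on the rest of the tube. This is possible by \eqref{eq:depth}. Horizontal derivatives contribute $O(\kappa^2\ell)$ to the energy for each unit of depth. The layer of interpolation has volume $O(1/\ell)$, and $u$ oscillates by $O(\kappa\ell)$. So the energy in the tube is $\lesssim\kappa^2\ell(1+\log\ell)$.

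For $\alpha_n$ and $\beta_n$ we have $\kappa\simeq\lambda_n^{-1}$. They vary only on $O(\lambda_n)$ blocks and tubes, all with $\ell\lesssim1$. For $\chi_n$ we have $\kappa\simeq(n\lambda_n)^{-1}$. The blocks and the tubes with $\ell\lesssim1$ contribute $O(1/(n\lambda_n))$. The tube along the loop contributes $\lesssim\log(n\lambda_n)/(n\lambda_n)\simeq\lambda_n^{-1}$.
\end{proof}

\subsection{Growth of the harmonic function}
The critical exponent of $\Gamma$ equals $2$, see \cite{Can,BJ1}. Let $\mu$ be a Patterson--Sullivan probability measure \cite{S79}. It is carried by $\Lambda$ and is conformal of dimension $2$. Thus $h=h_\mu$ is $\Gamma$-invariant, and it descends to $Y$ together with the $h$-process. We use the same letters for subsets of $Y$ and for their preimages in $\Hy$.

\begin{lemma}\label{l:h}
We have $h\simeq\lambda_n$ on $\overline{A_n}$, and $h\lesssim\lambda_n$ on $D_n$. In particular $h\gtrsim1$ on the convex core.
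\end{lemma}

\begin{proof}
By \eqref{eq:proj}, $h\to0$ in the lower end. Hence $M_n=\max_{\Sigma_n}h=\sup_{D_n}h$, and Harnack's inequality gives $h\simeq M_n$ on $\Sigma_n$.

The flux $\Phi=\int\nabla h\cdot\nabla\zeta$ is the same for all Lipschitz functions $\zeta$ equal to $0$ near the lower end and to $1$ near the upper end. For small $0<s<t$, take $\zeta=\min\{(h-s)^+/(t-s),1\}$ in $D_1$ and $\zeta=1$ elsewhere. This shows that $\Phi>0$.

Next take $\zeta=\alpha_n$. The function $\eta=\beta_{n-1}-\beta_n$ equals $1$ on the support of $\nabla\alpha_n$ and is supported in $D_{n+1}$. By \eqref{eq:cacc} and Lemma \ref{l:cut},
\[
\Phi^2\le\cE(\alpha_n)\int\eta^2|\nabla h|^2\lesssim M_{n+1}^2\lambda_n^{-2}.
\]
So $M_n\gtrsim\lambda_n$, and $h\gtrsim\lambda_n$ on $\overline{A_n}$ by the minimum principle.

In particular $h\to\infty$ in the upper end. The truncation $\min\{(h-s)^+/(t-s),1\}$ is now admissible on the whole of $Y$ for all $0<s<t$. Letting $s\to0$ we get $\cE(\min(h,t))=t\Phi$. Apply \eqref{eq:res} to $\min(h,e^{2r_0}M_n)$ and a point $x\in\Sigma_n$ with $h(x)=M_n$. This gives $(M_n-h(x_1))^2\lesssim\lambda_nM_n$, so that $M_n\lesssim\lambda_n$.
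\end{proof}

\subsection{Hitting probabilities}
Put
\[
T_n=\inf\{t\ge0:X_t\notin D_n\},\qquad \rho=\inf\{t\ge0:X_t\in F\}.
\]

\begin{lemma}\label{l:hit}
There is $c_0>0$ such that for all $n\ge1$ and $x\in\Sigma_n$
\[
\PP_x(T_{n+1}<\rho)\ge c_0,\qquad \PP_x(\rho<T_{n+1},\ X_\rho\in F_n)\ge c_0 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:doob} and Lemma \ref{l:h} it is enough to prove this for $\PP^0_x$. In each case let $f$ be the probability in question, as a function of the starting point.

In the first case $f$ is superharmonic in $Y\setminus F$. It equals $1$ on a ball $B(y,r_0)$ in the second block of $\sU_{n+1}$. The function $\eta=\beta_{n-1}-\alpha_{n+1}-\chi_n$ has compact support in $Y\setminus F$. It equals $1$ on the $2r_0$-neighborhood of the part of the backbone from $x$ to $y$, which consists of $O(\lambda_n)$ blocks.

In the second case $f$ is superharmonic in $D_{n+1}\setminus\bigcup_{i<n}F_i$. It equals $1$ on a ball $B(y,r_0)$ in a block of type 2 of $F_n$. The function $\eta=\beta_{n-1}-\beta_n$ has compact support in this open set. It equals $1$ on the $2r_0$-neighborhoods of the first run of $\sU_n$ and of the $n$th loop, and on the tube along this loop.

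In both cases apply Lemma \ref{l:res} to $u=\log(f+\delta)$, where $\delta>0$. By \eqref{eq:cacc} and Lemma \ref{l:cut},
\[
|u_x-u_y|^2\lesssim\lambda_n\int\eta^2|\nabla u|^2\lesssim\lambda_n\cE(\eta)\lesssim1 .
\]
Since $u_y\ge0$, superharmonicity and Jensen's inequality give $f(x)+\delta\ge e^{u_x}\gtrsim1$. Let $\delta\to0$.
\end{proof}

\subsection{Time estimates}

\begin{lemma}\label{l:time}
For $n\ge1$,
\begin{align}
\EE_xT_n&\lesssim\theta_n+\log^+(1/h(x)),&&x\in Y,\label{eq:slow}\\
\EE_x(T_n\wedge\rho)&\lesssim n\lambda_n^2,&&x\in\Sigma_j,\ 1\le j\le n,\label{eq:fast}\\
\EE_xe^{-T_{n+1}/s}&\lesssim(s/\theta_n)^{1/2}+(n2^{-n})^{1/2},&&x\in F_n,\ s>0.\label{eq:trap}
\end{align}
\end{lemma}

\begin{proof}
Since $h$ is positive and nonconstant, $Y$ has a Green function $G$. For a compact set $E$ the integrals $\int_EG(x,y)\,dy$ are bounded in $x$.

Let $x$ lie in a block of $\sU_n$, and let $m$ be the minimum of $G(x,\cdot)$ on $\partial B(x,r_0)$. The function $u=\min(G(x,\cdot),m)$ satisfies $\cE(u)\le m$, $u_x=m$ and $u_{x_1}\lesssim1$. So $m\lesssim\lambda_n$ by \eqref{eq:res}. Harnack's inequality and the maximum principle give $G(x,y)\lesssim\lambda_n+1/d(x,y)$. Hence, for every Borel set $E$,
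\[
\int_EG(x,y)\,dy\lesssim\lambda_n(1+\vol E).
\]
The same bound holds for $x$ in a tube of generation $n$. Indeed, the distance $r$ to a geodesic in $\Hy$ satisfies $\Delta r=\coth r+\tanh r\ge2$, so the mean exit time from the tube is $\lesssim n$. Thus the bound holds for all $x\in\overline{A_n}$.

The $h$-process has occupation density $G(x,y)h(y)/h(x)$. By Lemma \ref{l:h} and the strong Markov property at the first visit to $\overline{A_n}$,
\begin{equation}\label{eq:occ}
\EE_x\int_0^\infty\mathbf 1_E(X_t)\,dt\lesssim\lambda_n(1+\vol E),\qquad E\subset\overline{A_n},\ x\in Y .
\end{equation}

It remains to bound the time spent in $D_1$. Far from the convex hull the set $\Lambda$ is seen under a small angle. So there is $\delta>0$ such that $|\nabla\log h|\ge1$ wherever $h<\delta$. The mean time spent in the compact set $\overline{D_1}\cap\{h\ge\delta\}$ is bounded. Since $L\log h=|\nabla\log h|^2$, for $x\in\overline{D_n}$ the mean time spent in $\{h<\delta\}$ before $T_n$ is at most $\log(C\lambda_n/h(x))$. Adding \eqref{eq:occ} for the sets $A_i$, $i<n$, and using \eqref{eq:vol}, we obtain \eqref{eq:slow}. A path started on $\Sigma_j$ does not enter $A_i\setminus A_i'$ before time $\rho$. The sets $A_i'$ therefore give \eqref{eq:fast} in the same way.

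By monotonicity in $s$, it suffices to prove \eqref{eq:trap} for $s\ge n\lambda_n^2=n2^{-n}\theta_n$. Let $\tau$ be the exit time from $A_n$, and let $f(x)=\EE^0_xe^{-\tau/s}$. The left side of \eqref{eq:trap} is $\lesssim f(x)$, by \eqref{eq:doob} and Lemma \ref{l:h}. The function $f$ solves $\Delta f=f/s$ in $A_n$, and it minimizes $\int_{A_n}(|\nabla u|^2+u^2/s)$ among functions equal to $1$ on $\partial A_n$. Comparison with $1-\chi_n$, which vanishes on $A_n\setminus A_n'$, gives
\[
\int_{A_n}\Big(|\nabla f|^2+\frac{f^2}s\Big)\lesssim\frac1{\lambda_n}+\frac{n\lambda_n}s\lesssim\frac1{\lambda_n}.
\]
The trap contains $\simeq16^n$ disjoint balls $B(y,r_0)$, and for one of them $f_y^2\lesssim s/\theta_n$. For $x\in F_n$, Lemma \ref{l:res}(a) gives $|f_x-f_y|^2\lesssim4^n/\lambda_n=2^{-n}$. Finally $f(x)\le f_x$, because $f$ is subharmonic.
\end{proof}

\subsection{Fast passages}
Let $w_n=\PP_{x_1}(T_n<\rho)$, so that $w_1=1$. By Lemma \ref{l:hit},
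\begin{equation}\label{eq:w}
c_0w_n\le w_{n+1}\le(1-c_0)w_n .
\end{equation}
The function $h(x)\PP_x(T_n<\rho)$ is harmonic in $D_n\setminus F$. Harnack's inequality near the first block of $\sU_j$ and the strong Markov property at $T_j$ give
\begin{equation}\label{eq:avoid}
\PP_x(T_n<\rho)\simeq w_n/w_j,\qquad x\in\Sigma_j,\ j\le n .
\end{equation}
We now show that this ratio also governs the probability of reaching $\Sigma_n$ on the time scale $\theta_j$.

\begin{proposition}\label{p:pass}
Let $1\le j\le n$. For $x\in\overline{D_j}$,
\begin{equation}\label{eq:up}
\PP_x(T_n\le\theta_j)\lesssim w_n/w_j .
\end{equation}
For the process in $\Hy$ started at $x\in\Sigma_j$,
\begin{equation}\label{eq:low}
\PP_x\Big(T_n<\rho,\ \max_{t\le T_n}d(x,X_t)<\theta_j\Big)\ge c\,w_n/w_j-Ce^{-cj}.
\end{equation}
\end{proposition}

\begin{proof}
Put $f(x)=\EE_xe^{-T_n/\theta_j}$, and let $m_k=\sup_{\Sigma_k}f$ for $j\le k\le n$. Then $m_n=1$ and $f\le m_k$ on $D_k$. For $j\le i<n$, by \eqref{eq:trap}, we have $f\le C\delta_im_{i+1}$ on $F_i$, where
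\[
\delta_i=(\theta_j/\theta_i)^{1/2}+(i2^{-i})^{1/2},\qquad \sum_{i\ge j}\delta_i\lesssim1 .
\]
Start the process on $\Sigma_k$, $k<n$, and split according to the first trap visited before $T_n$, if there is one. By Lemma \ref{l:hit}, this trap lies in $D_k$ with probability at most $1-c_0$. It can be $F_i$ with $i\ge k$ only if $T_i<\rho$. So \eqref{eq:avoid} yields
\[
m_k\le C\frac{w_n}{w_k}+(1-c_0)m_k+C\sum_{i=k}^{n-1}\frac{w_i}{w_k}\,\delta_im_{i+1}.
\]
In view of \eqref{eq:w}, this gives
\[
w_km_k\le Cw_n+C\sum_{i=k}^{n-1}\delta_i\,w_{i+1}m_{i+1}.
\]
By downward induction $w_jm_j\le Cw_n\prod_{i\ge j}(1+C\delta_i)\lesssim w_n$. Since $\PP_x(T_n\le\theta_j)\le ef(x)$, we obtain \eqref{eq:up}.

By \eqref{eq:avoid}, \eqref{eq:speed} and \eqref{eq:fast}, the left side of \eqref{eq:low} is at least $cw_n/w_j-Cn\lambda_n^2/\theta_j$. If $n\le1.1j$, then $n\lambda_n^2/\theta_j\lesssim j2^{-0.4j}$, and \eqref{eq:low} follows. If $n>1.1j$, then $w_n/w_j\le(1-c_0)^{j/10}$, and the right side of \eqref{eq:low} is negative for suitable constants.
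\end{proof}

\section{The integral test}

Define $W=1/w_n$ on $[\lambda_n,\lambda_{n+1})$ for $n\ge1$, and $W=1$ on $[0,\lambda_1)$. Then \eqref{eq:W} follows from \eqref{eq:w}. Put
\[
q_j=\frac{W(\lambda_j)}{W(v(\theta_j))}.
\]
Since $\theta_j^{3/7}=\lambda_j$, for $\theta_j\le t\le\theta_{j+1}$ we have $q_{j+1}\lesssim W(t^{3/7})/W(v(t))\lesssim q_j$. Thus \eqref{eq:test} converges if and only if $\sum q_j<\infty$.

In this section the process runs in $\Hy$, and constants may depend on $\vf$. We fix $j_0$ with $o\in D_{j_0}$.

\subsection{The case of convergence}
Suppose that $\sum q_j<\infty$. Then $v(\theta_j)/\lambda_j\to\infty$ by \eqref{eq:W}. Fix $\delta>0$ and let
\[
G_j=\{\xi:\ h(\xi_t)\ge\delta v(\theta_j)\text{ for some }t\in[\theta_j,\theta_{j+1}]\}.
\]
For large $j$ let $n$ be the greatest integer with $\sup_{D_n}h<e^{-2}\delta v(\theta_j)$. By Lemma \ref{l:h}, $\lambda_n\simeq\delta v(\theta_j)$, and so $n\ge j+1$ when $j$ is large.

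If $\xi\in G_j$, the closed unit ball about the corresponding point $\xi_t$ is disjoint from $D_n$, because $|\nabla\log h|\le2$. Integrating \eqref{eq:ray} over $G_j$, and then using \eqref{eq:escape} and \eqref{eq:up}, we get
\begin{align*}
\mu(G_j)&\lesssim\PP_o\big(X_t\notin D_n\text{ and }d(o,X_t)\le\theta_{j+1}+1\text{ for some }t\big)\\
&\lesssim\PP_o(T_n\le\theta_{j+1})+e^{-\theta_j/4}
\lesssim C(\delta)\,q_j+e^{-\theta_j/4}.
\end{align*}
As $\delta$ is arbitrary, the Borel--Cantelli lemma gives $h(\xi_t)=o(v(t))$ for $\mu$-almost all $\xi$. By \eqref{eq:disc} and \eqref{eq:v},
\[
\mu(B(\xi,r))=o(\vf(r)),\quad r\to0,\qquad\text{for $\mu$-almost all }\xi ,
\]
and we may take the discs to be closed.

If $\mu(B(\xi,r))\le\delta\vf(r)$ for all $\xi\in E$ and all $r<r_1$, then the outer $\mu$-measure of $E$ is at most $\delta\Hm(E)$. Letting $r_1\to0$ and then $\delta\to0$, we see that $\mu$ vanishes on every set of finite measure $\Hm$. This proves the second assertion of Theorem \ref{th:test}. In particular $\Lambda$ is not $\sigma$-finite.

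\subsection{Main lemma}
Suppose now that $\Hm(\Lambda)>0$. We have to prove that $\sum q_j<\infty$. Take $\nu$ from Lemma \ref{l:frost} and put $Q=h_\nu/h$. Then $Q>0$, $Q(o)=1$ and $LQ=0$. So $Q(X_t)$ is a martingale up to the exit from any ball. By Lemma \ref{l:h} there is $C_0$ such that
\begin{equation}\label{eq:Qsigma}
Q(x)\le C_0\,v(d(o,x))/\lambda_n,\qquad x\in\Sigma_n,\ n\ge1 .
\end{equation}

\begin{lemma}\label{l:Q}
If $d(o,x)\le\theta_j$, then $Q(x)\lesssim v(2\theta_j)/\lambda_j$.
\end{lemma}

\begin{proof}
Let $M(r)$ be the maximum of $Q$ on $\{d(o,\cdot)\le r\}$. By \eqref{eq:proj} we have $Q(x)\le4Q(x')$, and $h(x')\gtrsim1$ by Lemma \ref{l:h}. In particular $M(r)\lesssim v(r)$.

Let $d(o,x)\le r$, $i\ge1$ and $s\ge2$. Start the process at $x'$, and stop it at $T_i$ or on leaving $B(x',s)$, whichever happens first. At time $T_i$ we have $h\gtrsim\lambda_i$, also when $T_i=0$. By \eqref{eq:speed} and \eqref{eq:slow}, the ball is left first with probability $\lesssim\theta_i/s$. Optional stopping gives
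\[
M(r)\le C\,\frac{v(r+s)}{\lambda_i}+C\,\frac{\theta_i}s\,M(r+s).
\]
Put $\psi=v(2\theta_j)/\lambda_j$ and $t_l=(2-2^{-l})\theta_j$. Choose $r=t_l$, $s=2^{-l-1}\theta_j$ and $i=j-l$. Then
\[
M(t_l)\le C8^l\psi+C64^{-l}M(t_{l+1})\quad(0\le l<j),\qquad M(t_j)\le C8^j\psi .
\]
Therefore $M(\theta_j)\le C\psi\sum_{l\ge0}(8C)^l\,64^{-l(l-1)/2}\lesssim\psi$.
\end{proof}

\subsection{The martingale argument}
We work under $\PP=\PP_o$, with $j\ge j_0$. Let $\sigma_j$ be the exit time from $B(o,\theta_j)$, and put
\[
\tau_j=T_j\wedge\sigma_j,\qquad Q_j=Q(X_{\tau_j}).
\]
Then $\EE Q_j=1$. We show that a fast passage after time $\tau_j$ halves the martingale, and then add up the resulting losses of a concave function of $Q$.

\medskip
\noindent\emph{Stopping times.} Let $E_j$ be the event that the path meets $F$ during $[T_j,T_{j+1})$. By Lemma \ref{l:hit}, $\PP(E_j\mid\F_{\tau_j})\ge c_0$. Since $\log h(X_{\tau_j})\ge-2\theta_j$, estimate \eqref{eq:slow} gives $\EE(T_{j+1}-\tau_j\mid\F_{\tau_j})\lesssim\theta_j$. By \eqref{eq:speed} we can fix an integer $k\ge2$, independent of $j$, such that
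\begin{equation}\label{eq:first}
\PP\big(E_j\cap\{T_{j+1}<\sigma_{j+k-1}\}\mid\F_{\tau_j}\big)\ge c_0/2 .
\end{equation}

Let $n=n(j)$ be the least integer $n\ge j+1$ for which $C_0v(\theta_{j+k})/\lambda_n\le Q_j/2$. It is $\F_{\tau_j}$-measurable, and
\begin{equation}\label{eq:n}
\lambda_nQ_j\lesssim v(\theta_{j+k}).
\end{equation}
For $n>j+1$ this follows from minimality, and for $n=j+1$ from Lemma \ref{l:Q}. Let $\rho_j$ be the time of the first visit to $F$ after $T_{j+1}$. Define the stopping time
\[
\kappa_j=\begin{cases}
T_{n}\wedge\rho_j\wedge\sigma_{j+k}&\text{on }E_j,\\
T_{j+1}\wedge\sigma_{j+k}&\text{off }E_j.
\end{cases}
\]

We claim that \emph{each time $t$ belongs to at most $k+1$ of the intervals $[\tau_j,\kappa_j)$}. Indeed, $[\tau_j,\kappa_j)\subset[\tau_j,\tau_{j+k})\cup I_j$, where $I_j=[T_{j+1},\rho_j)$ on $E_j$ and $I_j=\emptyset$ otherwise. If $i>j$ and $E_i$ occurs, then $\rho_j<T_{i+1}$. So the intervals $I_j$ are pairwise disjoint, which proves the claim.

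\medskip
\noindent\emph{Probability of halving.} Suppose that the event in \eqref{eq:first} occurs, and that the path then goes from $\Sigma_{j+1}$ to $\Sigma_n$ as in \eqref{eq:low}. Then $\kappa_j=T_n<\sigma_{j+k}$, and \eqref{eq:Qsigma} gives $Q(X_{\kappa_j})\le Q_j/2$. Hence
\[
\pi_j:=\PP\big(Q(X_{\kappa_j})\le Q_j/2\mid\F_{\tau_j}\big)\ge c\,\frac{W(\lambda_j)}{W(\lambda_n)}-Ce^{-cj}.
\]
If $Q_j\ge1/2$, then \eqref{eq:n} and \eqref{eq:W} give $W(v(\theta_{j+k}))\gtrsim Q_j^aW(\lambda_n)$. Also $W(\lambda_j)\simeq W(\lambda_{j+k})$. Thus
\begin{equation}\label{eq:pi}
\pi_j\ge c\,q_{j+k}\,Q_j^a\,\mathbf 1_{\{Q_j\ge1/2\}}-Ce^{-cj}.
\end{equation}

\medskip
\noindent\emph{Summation.} Let $p=1-a$. The function $1+p(z-1)-z^p$ is nonnegative for $z\ge0$, and is bounded below by a positive constant on $[0,1/2]$. Apply this to $z=Q(X_{\kappa_j})/Q_j$, whose conditional mean given $\F_{\tau_j}$ is $1$. We get
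\[
\EE\big(Q_j^p-Q(X_{\kappa_j})^p\big)\gtrsim\EE(Q_j^p\pi_j).
\]
Now $\EE Q_j^p\le1$ and $\EE(Q_j\mathbf 1_{\{Q_j\ge1/2\}})\ge1/2$. So \eqref{eq:pi} implies
\begin{equation}\label{eq:loss}
q_{j+k}\lesssim\EE\big(Q_j^p-Q(X_{\kappa_j})^p\big)+e^{-cj}.
\end{equation}

Let $g=-L(Q^p)=p(1-p)Q^{p-2}|\nabla Q|^2\ge0$. By Dynkin's formula the expectation in \eqref{eq:loss} equals $\EE\int_{\tau_j}^{\kappa_j}g(X_t)\,dt$, while $\EE\int_0^\infty g(X_t)\,dt\le Q(o)^p=1$. The bounded overlap of the intervals now gives
\[
\sum_{j\ge j_0}q_{j+k}\lesssim(k+1)+\sum_{j\ge j_0}e^{-cj}<\infty .
\]
Thus \eqref{eq:test} converges whenever $\Hm(\Lambda)>0$. Together with the density established in Section 3, this proves Theorems \ref{th:test} and \ref{th:main}.

The first assertion of the Corollary is immediate from Theorem \ref{th:test}. For the second, note that $v(t)=t^{3/7}(\log t)^\gamma$ for large $t$, and apply \eqref{eq:W}.

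\subsection{Concluding remark}
The assumption on the genus was used only to find subsurfaces $S_1\subset S_2\subset S$ such that each of $S_1$, $S_2\setminus S_1$ and $S\setminus S_2$ contains a pair of pants. The pants of $S_2\setminus S_1$ let a path bypass the teeth, which gives a trap large volume and small diameter. The pants of $S\setminus S_2$ let it bypass the trap. A closed surface of genus two has only two pairs of pants, and our construction does not decide whether an exact gauge always exists in that case.

\begin{thebibliography}{99}

\bibitem{A} I. Agol, \emph{Small 3-manifolds of large genus}, Geom. Dedicata 102 (2003), 53--64.

\bibitem{Be} L. Bers, \emph{On boundaries of Teichm\"uller spaces and on Kleinian groups. I}, Ann. of Math. 91 (1970), 570--600.

\bibitem{BJ1} C. J. Bishop and P. W. Jones, \emph{Hausdorff dimension and Kleinian groups}, Acta Math. 179 (1997), 1--39.

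\bibitem{BJ2} C. J. Bishop and P. W. Jones, \emph{The law of the iterated logarithm for Kleinian groups}, Lipa's Legacy, Contemp. Math. 211, Amer. Math. Soc., 1997, 17--50.

\bibitem{BO} F. Bonahon and J.-P. Otal, \emph{Vari\'et\'es hyperboliques \`a g\'eod\'esiques arbitrairement courtes}, Bull. London Math. Soc. 20 (1988), 255--261.

\bibitem{BB} J. F. Brock and K. W. Bromberg, \emph{On the density of geometrically finite Kleinian groups}, Acta Math. 192 (2004), 33--93.

\bibitem{Can} R. D. Canary, \emph{On the Laplacian and the geometry of hyperbolic 3-manifolds}, J. Differential Geom. 36 (1992), 349--367.

\bibitem{Car} L. Carleson, \emph{Selected Problems on Exceptional Sets}, Van Nostrand, 1967.

\bibitem{FPS} D. Futer, J. S. Purcell and S. Schleimer, \emph{Effective drilling and filling of tame hyperbolic 3-manifolds}, Comment. Math. Helv. 97 (2022), 457--512.

\bibitem{LM} Yu. Lyubarskii and E. Malinnikova, \emph{Radial oscillation of harmonic functions in the Korenblum class}, Bull. London Math. Soc. 44 (2012), 68--84.

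\bibitem{Mc} C. McMullen, \emph{Cusps are dense}, Ann. of Math. 133 (1991), 217--247.

\bibitem{Mo} J. Moser, \emph{On Harnack's theorem for elliptic differential equations}, Comm. Pure Appl. Math. 14 (1961), 577--591.

\bibitem{Si} D. Simmons, \emph{On interpreting Patterson--Sullivan measures of geometrically finite groups as Hausdorff and packing measures}, Ergodic Theory Dynam. Systems 36 (2016), 2675--2686.

\bibitem{S79} D. Sullivan, \emph{The density at infinity of a discrete group of hyperbolic motions}, Publ. Math. IH\'ES 50 (1979), 171--202.

\bibitem{S81} D. Sullivan, \emph{Growth of positive harmonic functions and Kleinian group limit sets of zero planar measure and Hausdorff dimension two}, Lecture Notes in Math. 894, Springer, 1981, 127--144.

\bibitem{S82} D. Sullivan, \emph{Discrete conformal groups and measurable dynamics}, Bull. Amer. Math. Soc. 6 (1982), 57--73.

\bibitem{WH} G. H. Weiss and S. Havlin, \emph{Some properties of a random walk on a comb structure}, Physica A 134 (1986), 474--482.

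\end{thebibliography}

\end{document}
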